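# The Exact Multiplicities of Nonzero Eigenvalues of Sparse Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $\theta\neq0$ and $c>0$. We determine, with high probability, the exact multiplicity of $\theta$ as an eigenvalue of the random graph $G(n,c/n)$. It is the number of trees isolated by a pruning procedure, plus a contribution from cycles that is bounded in probability. Glasgow, Kwan, Sah and Sawhney obtained such a formula for $\theta=0$ and $c\neq e$. For nonzero eigenvalues no value of $c$ is exceptional. The result also applies to Laplacian matrices.

## 1. Introduction

We consider the eigenvalues of the Erdős–Rényi graph $G=G(n,p)$ when $np\to c\in(0,\infty)$. In this regime many eigenvalues have multiplicity of order $n$. Physicists attributed this to eigenvectors carried by small trees [3, 5]. Write $\operatorname{mult}_\theta(G)$ for the multiplicity of $\theta$ as an eigenvalue of the adjacency matrix. The work of Salez shows where the phenomenon occurs.

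**Theorem 1** ([14, 15]). *The ratio $\operatorname{mult}_\theta(G)/n$ converges in probability. The limit is positive if and only if $\theta$ is a totally real algebraic integer.*

Much more is known for $\theta=0$. Bordenave, Lelarge and Salez [4] computed the limit. At the 2014 International Congress of Mathematicians, Vu asked for an exact combinatorial description of the rank (see [8]). The answer uses the algorithm of Karp and Sipser [12], which repeatedly deletes a leaf together with its neighbor.

**Theorem 2** (Glasgow, Kwan, Sah and Sawhney [8]). *Let $c\ne e$. With high probability, $\operatorname{mult}_0(G(n,c/n))$ is the number of isolated vertices left by leaf removal, plus a weighted count of explicitly described cycles in the remaining graph. The second term is bounded in probability.*

They also proved that the excess of $\operatorname{mult}_0(G)$ over the first term is unbounded in probability for some sequence with $np\to e$.

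For the other eigenvalues in Theorem 1 and $c>1$, the estimates known to us have error $o(n)$. Salez [15] pointed out a basic difficulty. Call a tree *$\theta$-critical* if it has a $\theta$-eigenvector with no zero entry. The single vertex is the only $0$-critical tree, whereas every nonzero totally real algebraic integer has infinitely many critical trees. This leaves the counterpart of Vu's question at every other atom of the spectrum.

**Question 3.** *Does $\operatorname{mult}_\theta(G)$ have an exact combinatorial description when $\theta\ne0$?*

We answer this question for all $\theta\neq0$ and all $c$. Prune $G$ by the following two operations until neither applies. If a $\theta$-critical tree is attached to the rest of the graph by a single edge, delete the tree and its neighbor. If a component is a $\theta$-critical tree, delete it. Let $i(G)$ be the number of operations of the second kind, and let $Q$ be the $2$-core of what remains. In Section 2 we assign to each cycle $C$ of $Q$ a number $\nu(C)\in\{0,1,2\}$, computed from a three-term recurrence around $C$.

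**Theorem 4.** *Let $\theta\ne0$ and $np\to c\in(0,\infty)$. With high probability,*
$$\operatorname{mult}_\theta(G)=i(G)+\sum_{C\text{ a cycle of }Q}\nu(C).$$
*The sum is bounded in probability.*

This gives a formula of Tutte–Berge type. Let $t_\theta(H)$ count the components of $H$ that are trees with eigenvalue $\theta$.

**Corollary 5.** *Under the same assumptions, the difference*
$$\operatorname{mult}_\theta(G)-\max_{Z\subseteq V(G)}\bigl(t_\theta(G\setminus Z)-|Z|\bigr)$$
*is nonnegative and bounded in probability.*

By a theorem of Banks, Garza-Vargas and Mukherjee [2, Cor. 3.4], applied to each component, this maximum is $n$ times the mass at $\theta$ of the density of states of the universal cover of $G$. Thus the universal cover predicts the multiplicity up to a bounded error.

Critical trees come from the Gallai–Edmonds theory of the matching polynomial, due to Godsil [9] and Ku and Chen [13]; they are the prime trees of [15]. Our proof begins with an $o(n)$ bound from local convergence and removes the error by a random walk on the nullity. This scheme is taken from [7, 8], which build on Costello and Vu [6].

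The new ingredient is that, for $\theta\neq0$, leaves can survive the pruning and act as a random potential on $Q$. We prove that this potential excludes square-summable solutions on the local limit of $Q$. It also lets us treat every possible edge density of $Q$. We therefore never need to estimate the size of $Q$, and no critical value of $c$ arises.

Section 2 contains the definitions and some basic facts. Section 3 states the results in general form. Section 4 proves the required estimates for paths, infinite trees and small subgraphs, and Section 5 combines them.

## 2. Preliminaries

A *weighted multi-graph* is a multi-graph $H$ with a real weight $a_v$ at each vertex. Loops count twice, both in degrees and in the adjacency matrix $A_H$. Put
$$M_H=\operatorname{diag}(a)-A_H,\qquad \operatorname{null}(H)=\dim\ker M_H .$$
A *solution* on $H$ is a function $\psi$ with $M_H\psi=0$. The support of a space of functions is the union of their supports. We abbreviate "with high probability" to whp.

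**Lemma 6.** *Let $H$ be finite, and vary $a_v$ while fixing the other weights. The space of solutions vanishing at $v$ does not depend on $a_v$. It is the whole kernel for all but at most one value of $a_v$.*

*Proof.* The first assertion is clear. If $\varphi$ and $\psi$ are solutions for the values $a$ and $a'$, symmetry gives $(a-a')\varphi(v)\psi(v)=0$. ∎

### 2.1. Critical trees and pruning

For a rooted tree $T$, let $T_v$ be the subtree formed by $v$ and its descendants. If $T$ is finite and weighted, define recursively
$$\alpha(T_v)=a_v-\sum_{u\text{ a child of }v}\frac1{\alpha(T_u)}.$$
We call $T$ *admissible* if $\alpha(T_u)\ne0$ for every non-root vertex $u$, so that the recursion reaches the root. In that case the equations at the non-root vertices are equivalent to
$$\psi(u)=\psi(\text{parent of }u)/\alpha(T_u),\tag{1}$$
and the equation at the root becomes $\alpha(T)\psi(\text{root})=0$.

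A finite weighted tree is *critical* if it has a nowhere-zero solution. For such a solution, induction from the leaves gives admissibility and (1). Hence, for any choice of root, $T$ is critical if and only if it is admissible and $\alpha(T)=0$. A critical tree has nullity one.

**Definition 7** (Pruning). Let $G$ be a weighted graph on $[n]$, and fix an ordering of the subsets of $[n]$. A set is *removable* if it induces a critical tree joined to the rest of the current graph by at most one edge. As long as possible, delete the first removable set, together with its neighbor if it has one. Weights are never changed. Let $i(G)$ be the number of deleted sets that had no neighbor, let $G^\circ$ be the final graph, and let $Q=Q(G)$ be the $2$-core of $G^\circ$.

Every component of $G^\circ-E(Q)$ is a tree with at most one vertex in $Q$. Root it at that vertex if there is one, and arbitrarily otherwise. Then $\alpha\ne0$ at every vertex outside $Q$, since a lowest vertex with $\alpha=0$ would give a removable set. We give $v\in V(Q)$ the new weight $\alpha(T_v)$, where $T_v$ is its tree.

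**Lemma 8.** $\operatorname{null}(G)=i(G)+\operatorname{null}(Q)$.

*Proof.* Suppose a critical tree $T$ in $H$ is attached by the edge $uz$, with $u\in T$. Let $\varphi$ be its solution, extended by zero. Then $M_H\varphi=-\varphi(u)\delta_z$, so every solution on $H$ vanishes at $z$. Such a solution consists of a multiple of $\varphi$ and a solution on $H\setminus(T\cup\{z\})$. The latter is arbitrary, and the equation at $z$ determines the multiple. Thus deleting $T$ and $z$ preserves the nullity.

Deleting a critical component lowers the nullity by one. Finally, (1) identifies the solutions on $G^\circ$ with those on $Q$. ∎

### 2.2. Support graphs

Let $Q$ be a finite weighted multi-graph of minimum degree at least two. Its vertices of degree at least three are *branch vertices*. A *thread* is a path whose ends are branch vertices, possibly equal, and whose interior vertices have degree two. The edges of $Q$ are partitioned into threads and cycle components. A thread is *singular* if the weighted path on its interior vertices has positive nullity. Replacing each thread by an edge and discarding the cycle components gives the *skeleton* of $Q$.

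For a solution $\psi$, let $\Gamma(\psi)$ be the subgraph formed by the edges with at least one end in the support of $\psi$. Let $\Gamma(Q)$ be the union of these subgraphs. It equals $\Gamma(\psi)$ for a generic solution $\psi$.

For a cycle $C$, let $\nu(C)$ be the dimension of the space of solutions with $\Gamma(\psi)\subseteq C$. These are exactly the functions supported on $C$ that vanish at its branch vertices and satisfy
$$a_v\psi(v)=\psi(v^-)+\psi(v^+)\qquad(v\in V(C)),$$
where $v^\pm$ are the neighbors of $v$ along $C$. In particular, $\nu(C)\le2$. We regard the empty graph as $2$-regular.

**Lemma 9.** *Let $\psi$ be a solution on $Q$.*

*(a) $\Gamma(\psi)$ has no vertex of degree one, and is a union of threads and cycle components.*

*(b) A thread of $\Gamma(\psi)$ whose ends both have degree two in $\Gamma(\psi)$ is singular.*

*(c) If $\Gamma(Q)$ is $2$-regular, then $\operatorname{null}(Q)=\sum_C\nu(C)$.*

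*Proof.* A vertex where $\psi\ne0$ has all its edges in $\Gamma(\psi)$. At a vertex where $\psi=0$, the equation cannot have exactly one nonzero term. This proves (a).

In (b), $\psi$ vanishes at both ends, so it restricts to a nonzero solution on the interior. For (c), the restriction of a solution to a component of $\Gamma(Q)$ is again a solution, and every cycle with $\nu(C)>0$ is such a component. ∎

We say that $\psi$ *uses* the threads contained in $\Gamma(\psi)$.

### 2.3. Random graphs of minimum degree two

Define a random multi-graph $\mathcal K(q,m)$ on $[q]$ as follows. Choose degrees $d_v\ge2$ with sum $2m$, with probability proportional to $\prod_v1/d_v!$. Then pair the half-edges uniformly at random. Each simple graph arises from $\prod_vd_v!$ pairings. Conditioned on being simple, $\mathcal K(q,m)$ is therefore uniform among graphs with $m$ edges and minimum degree at least two.

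Let $N$ be the number of threads. Then
$$2N=\sum_{d_v\ge3}d_v,\qquad m-q\le N\le3(m-q).$$
When $N>0$, put $\Lambda=\frac1{2N}\sum_{d_v\ge3}d_v(d_v-1)$.

Given the degrees, the cycle components and the collection of thread interiors, the skeleton is a uniform pairing of the branch half-edges, and the interiors are assigned uniformly to its edges. Indeed, each pairing of the branch half-edges, together with an assignment and orientation of the nonempty interiors, corresponds to exactly one pairing of all the half-edges.

Assume that $q\to\infty$ and $m/q\to\xi\in[1,\infty)$. If $\xi>1$, choose $\mu>0$ so that a Poisson$(\mu)$ variable conditioned to be at least two has mean $2\xi$, and put
$$h(s)=\frac{e^{\mu s}-1}{e^\mu-1},\qquad w_0=h'(0),\qquad w_1=h'(1).$$
Note that
$$w_0w_1=\Bigl(\frac{\mu}{2\sinh(\mu/2)}\Bigr)^2<1.\tag{2}$$

**Lemma 10.** *There is a constant $B$ such that whp $\sum_{d_v\ge3}2^{d_v}\le BN$. If $\xi>1$, then in probability the empirical degree distribution converges to the conditioned Poisson law, and $\Lambda\to(w_1-w_0)/(1-w_0)$.*

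*Proof.* Suppose $\xi>1$. Take $q$ independent Poisson variables conditioned to be at least two, with conditional mean $2m/q$. The degrees have the law of these variables given that their sum is $2m$. By the local limit theorem, this event has probability of order $q^{-1/2}$. Chebyshev's inequality bounds each of the required deviation probabilities by $O(1/q)$ before conditioning, which proves the assertions.

Suppose $\xi=1$. Put $r=m-q$, which we may assume positive, and let $n_k$ count the vertices of degree $k$. For $k\ge4$, replacing a pair of degrees $(k,2)$ by $(k-1,3)$ multiplies the probability of a degree sequence by $k/3$. Hence $\mathbb E[n_kn_2]\le\mathbb E[n_{k-1}n_3]$. Since $n_3\le2r$ and $n_2\ge q/2$, we get
$$\mathbb En_k\le(4r/q)\,\mathbb En_{k-1}.$$
Thus $\mathbb E\sum_{k\ge4}2^kn_k=o(r)$, and Markov's inequality gives the claim with $B=17$. ∎

We use two standard results on random pairings. First, if $m\to\infty$ and $\sum d_v^2=O(m)$, the probability of being simple is bounded away from zero [11]. By Lemma 10, the same holds for $\mathcal K(q,m)$.

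Second, if the degree distribution and its mean converge, the multi-graph converges locally in probability to the corresponding unimodular Galton–Watson tree [10, Ch. 4]. For $\xi>1$ this is the tree $\mathbb T$ in which the root has the conditioned Poisson offspring law and every other vertex has offspring generating function $h$. The law of $\mathcal K(q,m)$ is invariant under relabeling. Consequently, vertex marks that are independent of the graph, and whose empirical law converges in total variation, become i.i.d. marks on $\mathbb T$.

## 3. Main results

Fix real numbers $\theta$ and $\gamma$ such that
$$\theta+\gamma\ne0,\qquad \kappa:=\gamma-\frac1{\theta+\gamma}\ne0.\tag{3}$$

**Theorem 11.** *Let $G=G(n,p)$ with $np\to c\in(0,\infty)$. Give each vertex $v$ the weight $\theta+\gamma\deg_G(v)$, and let $Q=Q(G)$. Then whp $\Gamma(Q)$ is $2$-regular and*
$$\operatorname{null}(G)=i(G)+\sum_C\nu(C).$$
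*Moreover, $\operatorname{null}(G)-i(G)$ is bounded in probability.*

Theorem 4 is the case $\gamma=0$. The choices $(\theta,\gamma)=(-z,1)$ and $(z,-1)$ give the multiplicity of every $z\notin\{0,1\}$ for the Laplacian and the signless Laplacian, respectively. After discarding isolated vertices, the choice $(0,z)$ gives the multiplicity of every $z\notin\{0,\pm1\}$ for the transition matrix of simple random walk.

To deduce Corollary 5, note that interlacing gives $\operatorname{mult}_\theta(G)\ge t_\theta(G\setminus Z)-|Z|$ for every $Z$. If $Z$ is the set of neighbors deleted during the pruning, then the $|Z|+i(G)$ deleted trees are components of $G\setminus Z$. The maximum therefore lies between $i(G)$ and $\operatorname{mult}_\theta(G)$.

We derive Theorem 11 from a result about random potentials.

**Theorem 12.** *Let $Q=\mathcal K(q,m)$, where $q\to\infty$ and $m/q\to\xi\in[1,\infty)$. Give it the weights*
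$$a_v=\gamma d_v+b_v+\kappa L_v .$$
*Here $\kappa\neq0$, the $b_v$ are deterministic, and the $L_v$ are i.i.d. Poisson variables, independent of $Q$, whose mean converges in $(0,\infty)$. If $\xi>1$, assume also that the empirical law of the $b_v$ converges in total variation. Then whp $\Gamma(Q)$ is $2$-regular, and $\operatorname{null}(Q)$ is bounded in probability.*

## 4. New results on paths, trees and skeletons

### 4.1. Paths and cycles

The matrix $\begin{pmatrix}a&-1\\1&0\end{pmatrix}$ acts on $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$ by $x\mapsto a-1/x$. Let $\Pi_\ell$ be the product of these matrices for $a_\ell,\dots,a_1$. The path with weights $a_1,\dots,a_\ell$ has positive nullity exactly when $\Pi_\ell\cdot\infty=0$. The cycle with these weights has positive nullity exactly when $\operatorname{tr}\Pi_\ell=2$.

**Lemma 13.** *Let $a_j=b_j+\kappa L_j$, with arbitrary fixed $b_j$ and i.i.d. $L_j$. Suppose that $\kappa L_1$ takes five values at pairwise distances greater than $2$, each with probability at least $\sigma>0$. Put $\rho=1-2\sigma^2$. Then, for all $x,y\in\widehat{\mathbb R}$,*
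$$\mathbb P(\Pi_\ell\cdot x=y)\le\rho^{\lfloor\ell/2\rfloor},\qquad
\mathbb P(\operatorname{tr}\Pi_\ell=2)\le\bigl(5\rho^{\lfloor\ell/4\rfloor}\bigr)^{1/3}.$$

*Proof.* We use a ping-pong argument on $\ell^2(\widehat{\mathbb R})$, with counting measure. Let $J$ be the unitary induced by $x\mapsto-1/x$, let $V$ be the average of the translations by the five values, and let $P$ be multiplication by the indicator of $[-1,1]$.

The five translates of this interval are disjoint, so $\|VP\|=\|PV\|=5^{-1/2}$. Also $J=PJ+(1-P)JP$. Hence $\|VJV\|\le2/\sqrt5$.

Let $E_j$ be the expectation of the translation by $a_j$. It is the translation by $b_j$ composed with $5\sigma V+(1-5\sigma)V'$, where $V'$ is an average of translations. Since translations commute,
$$\|E_{j+1}JE_j\|\le1-25\sigma^2\bigl(1-2/\sqrt5\bigr)\le\rho .$$
The first probability equals $\langle E_\ell J\cdots E_1J\delta_x,\delta_y\rangle$, so the first bound follows.

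For the second, write $\Pi_\ell=XY$, where $X$ and $Y$ are independent products of at least $\lfloor\ell/2\rfloor$ factors. Put $\beta=\rho^{\lfloor\ell/4\rfloor}$. An affine line of $2\times2$ matrices either meets $SL_2$ in at most two points or lies in it. In the latter case its direction is a singular matrix, so all its points agree on a nonzero vector. By the first bound, each of $X$ and $Y$ lies on a given line with probability at most $2\beta$.

Let $X_1,X_2,X_3$ be independent copies of $X$. By Jensen's inequality,
$$\mathbb P(\operatorname{tr}XY=2)^3\le\mathbb P(\operatorname{tr}X_iY=2\text{ for }i=1,2,3).$$
The $X_i$ are collinear with probability at most $\beta+2\beta$. If they are not collinear and the three equations are consistent, then they lie in an affine hyperplane missing the origin, and so are linearly independent. The equations then confine $Y$ to a line. The right side is therefore at most $5\beta$. ∎

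**Corollary 14.** *In the setting of Theorem 12, the expected number of cycle components with positive nullity is bounded.*

*Proof.* The expected number of cycle components of length $\ell$ is at most
$$\frac1{2\ell}\prod_{j=0}^{\ell-1}\frac{2m-2j}{2m-2j-1}\le\frac1{2\ell}\prod_{i=1}^{\ell}\frac{2i}{2i-1}\le1.$$
Now sum the second bound of Lemma 13 over $\ell$. ∎

### 4.2. The limiting tree

Give $\mathbb T$ the weights $a_v=\gamma\deg(v)+b_v+\kappa L_v$, where $\kappa\ne0$. Here $(b_v)$ and $(L_v)$ are i.i.d. families, independent of each other and of the tree, and $L_v$ is integer valued with infinite support.

For non-root vertices $v$, the subtrees $T_v$ with their inherited weights have a common law. Let $\mathbb T^+$ be a tree with this law. Every vertex of these trees has at least one child.

The proof of part (a) below follows the self-adjointness argument of [4]. Part (b) is a weighted form of a result of Salez [15].

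**Lemma 15.** *Almost surely, the following hold in $\mathbb T$ and in $\mathbb T^+$.*

*(a) If $f\in\ell^2$ and $Mf$ is a nonzero multiple of $\delta_u$, then every $\ell^2$ solution vanishes at $u$.*

*(b) The support of every $\ell^2$ solution has only finite components.*

*Proof.* (a) Choose $K$ so that the offspring number $k$ of a non-root vertex satisfies $\mathbb E[k\mathbf 1_{k>K}]<1$. The clusters of vertices with more than $K$ children are then almost surely finite.

Cut each ray just after its first vertex that has depth at least $t$ and at most $K$ children. By König's lemma, the component $D$ of the root is finite. For an $\ell^2$ solution $\psi$, the sum $\sum_{D}(\psi Mf-fM\psi)$ involves only the cut edges. Its absolute value is at most $2\sqrt K$ times the product of the norms of $f$ and $\psi$ on depths at least $t$. Letting $t\to\infty$ gives $\psi(u)=0$.

(b) Let $S$ be the support of the Hilbert space of $\ell^2$ solutions on $\mathbb T$. Suppose that $u,v\in S$ are adjacent and that such a solution has $\psi(u)=0\ne\psi(v)$. Applying (a) to the restriction of $\psi$ to the side of $uv$ containing $v$ contradicts $u\in S$. Therefore the evaluation functionals at the vertices of a component $D$ of $S$ are proportional.

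Put $\omega(v)=\sup\{\psi(v)^2:\ M\psi=0,\ \|\psi\|\le1\}$. A single solution attains this supremum for all $v\in D$, so $\sum_{v\in D}\omega(v)\le1$. Let $D(o)$ be the component of the root, taken to be empty if $o\notin S$. The mass transport principle [1] gives
$$\mathbb E\bigl[\omega(o)|D(o)|\bigr]=\mathbb E\sum_{v\in D(o)}\omega(v)\le1.$$
Thus $D(o)$ is almost surely finite, and by unimodularity so is every component of $S$.

Suppose that, with positive probability, $\mathbb T^+$ had an $\ell^2$ solution whose support has an infinite component. With positive probability, the root of $\mathbb T$ would then have exactly two children, both with such subtrees. A nontrivial combination of the two solutions, extended by zero at the root, satisfies the equation there. This contradicts the result for $\mathbb T$. ∎

Call a vertex $v$ of $\mathbb T^+$ *null* if $T_v$ has an $\ell^2$ solution that is nonzero at $v$. Call it *blocked* if it has a null child. By Lemma 15(a), every $\ell^2$ solution on a subtree $T_u$ vanishes at the blocked vertices of that subtree. In particular, no vertex is both null and blocked.

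For a finite subtree $D$ containing the root, let $\partial D$ be the set of vertices outside $D$ whose parent is in $D$. We call $D$ a *cap* if it is admissible and every vertex of $\partial D$ is blocked.

**Lemma 16.** *Almost surely, a cap contains no blocked vertex, so there is at most one cap. The root is null if and only if there is a cap $D$ with $\alpha(D)=0$.*

*Proof.* Suppose a non-root vertex $u$ of a cap $D$ were null. Its solution would vanish on $\partial D$ and restrict to a nonzero solution on $D_u$, contradicting $\alpha(D_u)\ne0$. The vertices of $\partial D$ are not null either. So $D$ has no blocked vertex, and it is the component of the root among the unblocked vertices.

Suppose the root is null, with solution $\psi$. The component $D$ of the root in the support of $\psi$ is finite, and it is a critical tree. Each $z\in\partial D$ has $\psi(z)=0$, so the equation at $z$ gives a child where $\psi\ne0$. That child is null. Hence $D$ is a cap with $\alpha(D)=0$.

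Conversely, start with the solution on such a cap. For each $z\in\partial D$, add a multiple of the solution belonging to a null child of $z$, chosen to satisfy the equation at $z$. The result is an $\ell^2$ solution that is nonzero at the root. ∎

**Theorem 17.** *Almost surely, $\mathbb T$ has no nonzero $\ell^2$ solution.*

*Proof.* A nonzero $\ell^2$ solution has a finite support component and, as in the last proof, produces a null vertex below it. It therefore suffices to show that the probability $x_*$ that the root of $\mathbb T^+$ is null is zero.

Assume $x_*>0$. The root is blocked with probability $y_*=1-h(1-x_*)>0$. Define two power series with nonnegative coefficients,
$$R(y)=\mathbb E\sum_{D:\,\alpha(D)=0}y^{|\partial D|},\qquad
U(y)=\mathbb E\sum_{D:\,\alpha(D)\ne0}y^{|\partial D|},$$
where $D$ ranges over the finite admissible subtrees of $\mathbb T^+$ containing the root.

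Given the degrees and weights on $D$, the subtrees at $\partial D$ are independent copies of $\mathbb T^+$. By Lemma 16,
$$R(y_*)=x_*,\qquad y_*+R(y_*)+U(y_*)\le1.\tag{4}$$
Each child of the root of $D$ either lies in $\partial D$ or starts an admissible subtree with $\alpha\ne0$. Thus, for $0\le y\le y_*$,
$$R(y)+U(y)=h(s(y)),\qquad\text{where } s(y)=y+U(y).\tag{5}$$

We claim that $w(y):=h'(s(y))$ satisfies
$$R'(y)<w(y)\le1\qquad(0\le y\le y_*).\tag{6}$$

Differentiating $R$ or $U$ amounts to distinguishing a vertex $z\in\partial D$. Let $v_1,\dots,v_\ell$ be the path from the parent of $z$ to the root. Each $v_j$ has one distinguished child, namely $z$ or $v_{j-1}$. Each of its other children contributes a factor $s(y)$, as in (5). The total weight of the choices at $v_j$ is therefore $h'(s(y))=w(y)$.

Divide by $w(y)$ to make these choices a probability distribution. Let $\tilde a_j$ be $a_{v_j}$ minus the sum of $1/\alpha$ over the subtrees of $D$ at its other children. The $\tilde a_j$ are i.i.d., and each is $\kappa L_{v_j}$ plus an independent term, with the law of $L_{v_j}$ unchanged. The values of $\alpha$ along the path follow the Markov chain
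$$\alpha_0=\infty,\qquad\alpha_j=\tilde a_j-1/\alpha_{j-1}.$$
If $\tau$ is the first time that this chain visits $0$, then
$$R'(y)=\sum_{\ell\ge1}w(y)^\ell\,\mathbb P(\tau=\ell),\qquad
U'(y)=\sum_{\ell\ge1}w(y)^\ell\,\mathbb P(\tau>\ell).$$

Condition on the independent terms and apply Lemma 13. This gives $\sum_j\mathbb P(\alpha_j=0)<\infty$. After each visit to $0$ the chain restarts at $\infty$, so $\mathbb P(\tau=\infty)>0$.

For $y<y_*$, the derivative $U'(y)$ is finite by (4), which forces $w(y)<1$. By monotone convergence, $w(y_*)\le1$. Hence $R'(y)\le w(y)\mathbb P(\tau<\infty)<w(y)$, proving (6).

Now consider $F(x)=R(1-h(1-x))$ on $[0,x_*]$. Both endpoints are fixed points. Let $x$ be any fixed point, and put $y=1-h(1-x)$ and $s=s(y)$. By (4), $s\le s(y_*)\le1-x_*\le1-x$. By (5),
$$h(1-x)-h(s)=1-y-x-U(y)=(1-x)-s.$$

If $s=1-x$, then $h'(s)h'(1-x)=w(y)^2\le1$. Otherwise $h'$ has average one on $[s,1-x]$. Since $h'$ is an exponential function, its value at the midpoint is $\sqrt{h'(s)h'(1-x)}$, and by convexity this is at most one. In both cases (6) gives
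$$F'(x)=R'(y)h'(1-x)<h'(s)h'(1-x)\le1.$$

So $F(x)-x$ has negative derivative at each of its zeros, with one-sided derivatives at the endpoints. A continuous function with this property has at most one zero on an interval. This contradicts $x_*>0$. ∎

**Corollary 18.** *In the setting of Theorem 12, let $\xi>1$. Replace the Poisson laws by any laws on $\mathbb Z$ converging to a law with infinite support. Then $\operatorname{null}(Q)/q\to0$ in probability.*

*Proof.* Let $\omega_t(v)$ be the maximum of $\psi(v)^2$ over functions of norm at most one on the ball of radius $t$ about $v$ that satisfy the equations at distance less than $t$ from $v$. This bounds the diagonal entry at $v$ of the orthogonal projection onto $\ker M_Q$. By local convergence,
$$\limsup\mathbb E\operatorname{null}(Q)/q\le\mathbb E\,\omega_t(o),$$
where $o$ is the root of $\mathbb T$. The numbers $\omega_t(o)$ decrease with $t$. If their limit were positive, a pointwise subsequential limit of maximizers would be a nonzero $\ell^2$ solution. The result follows from Theorem 17 and bounded convergence. ∎

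### 4.3. Small subgraphs of the skeleton

**Lemma 19.** *For all $B,\eta>0$ there are $\delta,C_0>0$ with the following property. Let $d_v\ge3$ be degrees with sum $2N$ and $\sum_v2^{d_v}\le BN$. Pair the half-edges uniformly, and mark a uniformly random set of $\beta N$ edges, where $\beta\Lambda\le1-\eta$.*

*Call a connected subgraph* resonant *if it has minimum degree at least two, it has at most $\delta N$ edges, and each of its edges whose ends both have degree two in it is marked. Then, with probability at least $1-C_0/N$, every resonant subgraph is a cycle. The expected total length of the resonant cycles is at most $C_0$.*

*Proof.* Take $\delta\le\eta/2$ and put $\Lambda'=\Lambda/(1-\delta)$. Then $\Lambda'\le B$, and $\beta\Lambda'$ is bounded away from one. The probability that $j\le\delta N$ specified pairs are edges, and that $j'$ specified ones among them are marked, is at most
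$$(2N(1-\delta))^{-j}\beta^{j'}.$$
The expected number of resonant cycles of length $t$ is therefore at most $(\beta\Lambda')^t/(2t)$. This proves the last assertion.

Any other resonant subgraph has $e\ge1$ more edges than vertices. It has $k$ vertices of degree at least three, with $1\le k\le2e$, joined by $k+e$ paths. These vertices and the half-edges used at them can be chosen in at most $(BN)^k/k!$ ways. Those half-edges can be grouped into pairs of path ends in at most $(6e)^{k+e}$ ways.

A path with $t$ interior vertices must have at least $\max(t-1,0)$ specified edges marked. Summing over its interior vertices and half-edges, each path contributes at most
$$\frac1{2N(1-\delta)}\sum_{t\ge0}\Lambda'^{\,t}\beta^{\max(t-1,0)}\le\frac{C_1}N .$$
The expected number of resonant subgraphs with a given $e$ is thus at most
$$\sum_{k\ge1}\frac{(BN)^k}{k!}\Bigl(\frac{6C_1e}{N}\Bigr)^{k+e}\le\Bigl(\frac{C_2e}N\Bigr)^{e},$$
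where $C_1$ and $C_2$ depend only on $B$ and $\eta$. If $\delta\le1/(2C_2)$, the sum over $1\le e\le\delta N$ is $O(1/N)$. ∎

We apply Lemma 19 to the skeleton of $Q$, marking threads according to their interiors. Section 2.3 shows that this gives the required distribution. Suppose that all singular threads are marked, and let $\psi$ be a solution that uses at most $\delta N$ threads. By Lemma 9, every component of $\Gamma(\psi)$ is then a cycle component of $Q$ or corresponds to a resonant subgraph.

## 5. Proof of main results

*Proof of Theorem 12.* We may pass to subsequences, and we may assume the bound of Lemma 10. Fix an integer $\Delta\ge2$. For sufficiently small fixed $\varepsilon>0$, the Poisson law can be written as
$$(1-\varepsilon)\pi_q+\varepsilon\operatorname{Unif}\{1,\dots,\Delta\},$$
where the laws $\pi_q$ converge to a law with infinite support. Accordingly, declare each vertex *free* independently with probability $\varepsilon$. Draw $L_v$ uniformly from $\{1,\dots,\Delta\}$ at free vertices, and from $\pi_q$ elsewhere.

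**The case $\xi=1$.** If $N=0$, the result follows from Corollary 14. Suppose $N\ge1$.

Explore the thread starting at a branch half-edge. For fixed $\ell$, it has fewer than $\ell$ interior vertices with probability at most $2N\ell/(2m-2\ell)=o(1)$. By Lemma 13, the proportion of singular threads tends to zero in probability. So does the proportion of threads without two adjacent free interior vertices.

By Lemma 6, a free vertex lies in the support of the kernel with conditional probability at most $1/\Delta$, given the graph and the set of free vertices. If a thread lies in $\Gamma(Q)$, then one of any two adjacent vertices on it lies in that support. The expected proportion of threads in $\Gamma(Q)$ is therefore at most $2/\Delta+o(1)$. As $\Delta$ is arbitrary, this proportion tends to zero in probability.

If $m-q$ is bounded, then whp $\Gamma(Q)$ contains no thread. If $m-q\to\infty$, mark the singular threads and apply Lemma 19 with $\eta=1/2$. In both cases, whp $\Gamma(Q)$ is a disjoint union of resonant cycles and cycle components of positive nullity. Each contributes at most two to the nullity. Their number is bounded in probability by Lemma 19 and Corollary 14.

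**The case $\xi>1$.** First draw every $L_v$ from $\pi_q$. Then visit the $f$ free vertices in uniformly random order, replacing each value by an independent uniform element of $\{1,\dots,\Delta\}$. The final weights have the required law. Let $K_j$ be the kernel after $j$ replacements. By Corollary 18, $\dim K_0=o(q)$ in probability. Also, whp $\varepsilon q/2\le f\le2\varepsilon q$.

We begin by controlling the solutions that use few threads. In the local limit, a thread has $\ell$ interior vertices with probability $(1-w_0)w_0^\ell$, and their initial weights are i.i.d. For any infinite sequence of weights, the determinants $\det_\ell$ of its initial paths satisfy
$$\det\nolimits_{\ell+1}=a_{\ell+1}\det\nolimits_\ell-\det\nolimits_{\ell-1},\qquad \det\nolimits_0=1,\quad\det\nolimits_{-1}=0.$$
No two consecutive determinants vanish. The limiting proportion of initially singular threads is thus at most
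$$(1-w_0)(w_0+w_0^3+w_0^5+\cdots)=\frac{w_0}{1+w_0}.$$
By (2), the product of this bound and the limit of $\Lambda$ is
$$\frac{w_0w_1-w_0^2}{1-w_0^2}<1.$$

Mark each thread that is initially singular or has a free interior vertex. This marks every thread that is singular at any time. For all sufficiently small $\varepsilon$, whp Lemma 19 applies, with constants $\delta$ and $C_0$ that depend only on $\xi$.

Call a solution *small* if it uses at most $\delta N$ threads. Let $\mathcal G_j$ be the event that the bound of Lemma 10 holds and that every small vector in $K_j$ uses at most $\sqrt N$ threads. By Lemma 19, whp all the events $\mathcal G_j$ hold together, and $\Gamma(\psi)$ is $2$-regular for every small $\psi$ in every $K_j$.

For large $q$ we have $2\sqrt N\le\delta N$. On $\mathcal G_j$, the small vectors therefore form a subspace $K_j'$. Put
$$X_j=\dim K_j-\dim K_j',\qquad W_j=\operatorname{supp}K_j\setminus\operatorname{supp}K_j' .$$

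A generic vector of $K_j'$ uses every thread meeting $\operatorname{supp}K_j'$, so there are at most $\sqrt N$ such threads. If $X_j>0$, it follows that $W_j$ meets at least $\delta N/2$ threads, and hence $\sum_{v\in W_j}d_v\ge\delta N/2$. Since $N$ has order $q$ and $\sum d_v^2=O(q)$, the Cauchy–Schwarz inequality gives
$$|W_j|\ge4\delta_1q,\tag{7}$$
where $\delta_1>0$ depends only on $\xi$. Take $\Delta\ge4/\delta_1$, and then take $\varepsilon\le\delta_1$ small enough for the preceding requirements.

Let $\mathcal F_j$ be generated by $Q$, the initial values, the number $f$ and the first $j$ replacements. Given $\mathcal F_j$, the next vertex $v$ is uniform among the vertices not yet visited. Small solutions vanishing at $v$ remain small solutions after the replacement. On $\mathcal G_j\cap\mathcal G_{j+1}$, Lemma 6 therefore gives the following alternatives.

- If $v\in\operatorname{supp}K_j$ and its value changes, then the dimension of the kernel falls by one, and that of the small subspace falls by at most one. So $X_{j+1}\le X_j$, and the inequality is strict if $v\in W_j$.
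- If $v\notin\operatorname{supp}K_j$, then $X_{j+1}\le X_j$, except for at most one new value, for which $X_{j+1}\le X_j+1$.

When $X_j>0$, (7) shows that with conditional probability at least $\delta_1$ the vertex $v$ lies in $W_j$ and its value changes. The exceptional value has conditional probability at most $1/\Delta$.

Let $Y_j=2^{X_j}-1$ on $\mathcal G_0\cap\dots\cap\mathcal G_j$, and let $Y_j=0$ elsewhere. Since $1-\delta_1/2+1/\Delta\le1-\delta_1/4$, considering the cases $X_j>0$ and $X_j=0$ gives, for $j<f$,
$$\mathbb E[Y_{j+1}\mid\mathcal F_j]\le(1-\delta_1/4)Y_j+1/\Delta .$$
By iteration,
$$\mathbb E[Y_f\mid\mathcal F_0]\le(1-\delta_1/4)^f\,2^{\dim K_0}+\frac4{\delta_1\Delta}.$$

The first term tends to zero in probability. With probability at least $1-4/(\delta_1\Delta)-o(1)$, every vector in the final kernel is therefore small. In that case $\Gamma(Q)$ is a disjoint union of resonant cycles and cycle components of positive nullity. The bounds on their number in Lemma 19 and Corollary 14 do not depend on $\Delta$. Letting $\Delta\to\infty$ completes the proof. ∎

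It remains to find this random potential inside $G(n,p)$.

*Proof of Theorem 11.* Let $q$ and $m$ be the numbers of vertices and edges of $Q$. Let $I$ consist of the isolated vertices of $G$ and the leaves of $G$ adjacent to $Q$. Obtain $G^-$ from $G$ by deleting the edges of $Q$ and the edges at $I$. We condition on the *data* $(V(Q),m,I,G^-)$.

Replace $Q$ by any graph $Q'$ on $V(Q)$ with $m$ edges and minimum degree at least two. Leave each vertex of $I$ isolated, or join it to any one vertex of $V(Q)$. We claim that the resulting graph $G'$ has the same data.

A subgraph of minimum degree at least two cannot meet a tree that is attached by at most one edge. As long as $V(Q)$ is intact, no removable set in either graph meets it. A leaf in $I$ could then only be removable by itself, which is impossible because $\theta+\gamma\ne0$. All vertices outside $V(Q)\cup I$ have the same neighbors and weights in the two graphs.

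By induction, the two prunings therefore perform the same steps, apart from possible deletions of isolated vertices of $I$, which affect nothing else. These steps delete no vertex of $V(Q)$, since they delete none in $G$. The $2$-core left in $G'$ is thus $Q'$, and the claim follows.

Given the data, $Q$ is consequently uniform among graphs on $V(Q)$ with $m$ edges and minimum degree at least two. Put $p'=p/(1-p)$. Independently of $Q$ and of each other, the vertices of $I$ are isolated with probability $1/(1+qp')$, and are otherwise attached to a uniform vertex of $Q$.

Let $L_v$ count the vertices of $I$ attached to $v$. Each raises the degree of $v$ by one and contributes $-1/(\theta+\gamma)$ to $\alpha(T_v)$. The weight of $v$ in $Q$ is therefore
$$a_v=\gamma\deg_Q(v)+b_v+\kappa L_v,$$
with $\kappa$ as in (3). The number $b_v$ is determined by the tree $T_v\setminus I$ and the degrees of its vertices in $G^-$, and hence by the data.

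We use the following standard consequences of the first and second moment methods.

1. Whp $G$ has at most $cn$ edges and at least $e^{-c}n/2$ isolated vertices.
2. For each $\varepsilon>0$ there is $\delta>0$ such that whp every subgraph with $k\le\delta n$ vertices has at most $(1+\varepsilon)k$ edges.
3. For each fixed $K$, whp no subgraph with at most $K$ vertices has more edges than vertices.

By a diagonal argument, it suffices to prove the theorem conditionally on any sequence of data that eventually satisfies each of the resulting restrictions. We may again pass to subsequences.

If $q$ is bounded, then $m=q$. In this case $Q$ is a union of cycles of bounded total size, and the conclusion follows from Lemmas 8 and 9. Otherwise we may assume that $q\to\infty$ and $m/q\to\xi\in[1,\infty)$.

If $\xi>1$, then $q$ has order $n$. The trees $T_v\setminus I$ are disjoint, so their orders and their degree sums in $G^-$ add up to $O(q)$. For all but an $O(1/K)$ proportion of the vertices $v$, both quantities are at most $K$. For these vertices, $b_v$ lies in a finite set depending only on $K$, $\theta$ and $\gamma$. Along a subsequence, the empirical law of the $b_v$ therefore converges in total variation.

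Finally, put $\lambda=|I|p'/(1+qp')$. We may assume that $\lambda$ converges in $(0,\infty)$. Take $q$ independent Poisson$(\lambda)$ variables and one more independent Poisson variable of mean $|I|/(1+qp')$. The vector $(L_v)$ has the law of the first $q$ variables, given that the total is $|I|$. The conditioning event has probability of order $n^{-1/2}$, and every atom of the last variable has mass $O(n^{-1/2})$. Thus the law of $(L_v)$ has bounded density with respect to the i.i.d. Poisson$(\lambda)$ law.

By Section 2.3, the law of $Q$ also has bounded density with respect to $\mathcal K(q,m)$. Both conclusions of Theorem 12 therefore hold under the conditional law: whp $\Gamma(Q)$ is $2$-regular, and $\operatorname{null}(Q)$ is bounded in probability. Lemmas 8 and 9(c) now give the theorem. ∎
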